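\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref, a4wide}

\newcommand\CC{\mathcal{C}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\VV{\mathcal{V}}
\newcommand\WW{\mathcal{W}}
\newcommand\KK{\mathcal{K}}
\newcommand\BB{\mathcal{B}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{HH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
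\newtheorem{remark}[theorem]{Remark}

\title{Directed cluster-tilting subcategories with and without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen proved that an algebraic 2-Calabi-Yau category with a directed cluster-tilting subcategory has a cluster structure. We prove this, along with their results on reachability and cluster maps, without assuming that the category is algebraic.

The assumption is not automatic. In characteristic two and for every even $n\geq 18$, we construct a second triangulation on the cluster category of type $A_n$, with the same suspension, which has neither an algebraic nor a topological enhancement. Thus the Keller-Reiten recognition theorem fails for general triangulated categories. For algebraic categories, an intrinsic formality result shows that recognition holds for all thread quivers.
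\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Triangulated 2-Calabi-Yau categories with cluster-tilting subcategories serve as models for the cluster algebras of Fomin and Zelevinsky \cite{FZ}. The basic examples are the cluster categories of acyclic quivers \cite{BMRRT,Keller05}. Keller and Reiten \cite{KR} recognized them as the \emph{algebraic} 2-Calabi-Yau categories having a cluster-tilting object with an acyclic quiver. The later recognition and reconstruction theorems of \cite{Hanihara,Tomonaga} also start from an enhancement.

In infinite rank, \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR} replaced acyclicity by the requirement that the cluster-tilting subcategory $\TT$ be \emph{directed}. For algebraic categories with such a subcategory, they established a cluster structure, described the components of the exchange graph, and obtained cluster maps. Their arguments reduce to the theorem of Keller and Reiten, and so depend on the enhancement. Our first result removes it (see Theorem \ref{theorem:ClusterStructure} in the text). Throughout, the ground field $k$ is algebraically closed, and 2-Calabi-Yau categories are Hom-finite and Krull-Schmidt.

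\begin{theorem}\label{theorem:IntroStructure}
Let $\CC$ be any 2-Calabi-Yau triangulated category with a directed cluster-tilting subcategory $\TT$.
\begin{enumerate}
\item The cluster-tilting subcategories form a cluster structure on $\CC$.
\item Two of them are related by finitely many mutations if and only if they differ in finitely many indecomposable objects.
\item If $\ind\TT$ is countable, then every rigid object is reachable from one fixed cluster-tilting subcategory, and there is a cluster map defined on all rigid objects.
\end{enumerate}
\end{theorem}

For algebraic $\CC$, these are \cite[Theorems 1.2, 1.8 and 1.3]{SvR}. The last of them is stated without the word ``algebraic'', but this is a standing assumption in its proof \cite[\S 9]{SvR}.

The best conceivable explanation of Theorem \ref{theorem:IntroStructure} would be that $\CC$ is always triangle equivalent to the cluster category
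\[\CC_\TT = D^b(\fmod\TT)/(\bS\circ[-2]).\]
The analogous statement for derived categories of hereditary categories does hold without an enhancement, by a theorem of Hubery \cite{Hubery}. For cluster categories we show that it is false, already in finite type (Theorem \ref{theorem:Exotic} in the text).

\begin{theorem}\label{theorem:IntroExotic}
Let $k$ have characteristic two and let $n\geq 18$ be even. The cluster category of type $A_n$, with its usual suspension, carries a triangulation which is neither algebraic nor topological. The resulting triangulated category is 2-Calabi-Yau and has a cluster-tilting object whose endomorphism algebra is a path algebra of type $A_n$, but it is not a cluster category.
\end{theorem}

In particular, Theorem \ref{theorem:IntroStructure} covers categories to which the results of \cite{SvR} do not apply. The lack of an enhancement is the only obstruction to recognition (Corollary \ref{corollary:Recognition} in the text).

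\begin{theorem}\label{theorem:IntroAlgebraic}
A 2-Calabi-Yau triangulated category with a directed cluster-tilting subcategory $\TT$ is triangle equivalent to $\CC_\TT$ if and only if it is algebraic.
\end{theorem}

We do not know whether non-algebraic examples exist in characteristic other than two. We now describe the methods and the earlier work on which they build.

\subsection{Cluster structures}
In \S\ref{section:Structures}, we send each object of $\CC$ to its $\TT$-presentation. For algebraic categories this is a functor to two-term complexes, see Yang \cite{Yang} and the references there. We observe that for directed $\TT$ the functor exists without an enhancement. As in $\tau$-tilting theory \cite{AIR}, it detects the cluster-tilting subcategories, which allows us to transport statements from $\CC_\TT$ to $\CC$.

\subsection{Exotic triangulations}
Triangulated categories without enhancements were found in \cite{MSS,RVdB}. Muro \cite{Muro} asked for finite ones over a perfect field. D\'{\i}az Cabrera and Muro \cite{DM} constructed an exotic finite pretriangulated category over any algebraically closed field, and He and Le \cite{HL} verified the octahedral axiom for it. What is new in Theorem \ref{theorem:IntroExotic} is that the example satisfies all the other hypotheses of Keller and Reiten.

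By Heller \cite{Heller}, pretriangulations can be perturbed by central automorphisms of the stable category of coherent functors. Such a perturbation may destroy the octahedral axiom \cite{CILLSZ}; see also \cite{DM2}. In \S\ref{section:Corrections}, we give a perturbation which always preserves it. It is defined by the square root of the trace of a square, an idea borrowed from K\"ulshammer's work on symmetric algebras \cite{Kuelshammer} (see \cite{VZ} for graded categories). In \S\ref{section:TypeA}, this square root appears in a one-parameter family of Toda brackets, whereas an enhancement would make the family polynomial.

\subsection{The algebraic case}
The equivalence in Theorem \ref{theorem:IntroAlgebraic} is already asserted in \cite[\S 2.1]{KR} whenever $\fmod\TT$ is hereditary. However, the formality argument in \cite[\S 3.4]{KR} writes $\TT$ as a tensor category, which is impossible in the presence of infinite threads, and \cite[\S 1.1]{SvR} lists the statement as open. Our contribution in \S\ref{section:Algebraic} is this one step. We prove that $\TT\oplus\TT^*[-3]$ is intrinsically formal, a point left undecided in \cite[\S 3.4]{KR}.

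\section{Preliminaries and basic results}

Categories are $k$-linear and essentially small unless stated otherwise, and $(-)^*$ is the vector-space dual. A triangulated category is \emph{algebraic} if it is the stable category of a Frobenius category. It is \emph{topological} if it is equivalent to the homotopy category of a stable $\infty$-category, on which we impose no linearity. Algebraic categories are topological.

\subsection{Cluster-tilting subcategories}
Let $\CC$ be 2-Calabi-Yau. A functorially finite subcategory $\TT$ is \emph{cluster-tilting} if $\TT=\{X\mid \Ext^1(\TT,X)=0\}$. It is \emph{directed} if there is no cycle of nonzero noninvertible morphisms between its indecomposable objects. A \emph{mutation} replaces exactly one indecomposable object of a cluster-tilting subcategory. A cluster-tilting subcategory is \emph{reachable} from $\UU$ if it is obtained from $\UU$ by finitely many mutations, and so, by definition, are its objects.

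We refer to \cite{BIRS} or \cite[\S\S 5, 9]{SvR} for cluster structures and cluster maps, and use two facts about them. If no cluster-tilting subcategory has a loop or a 2-cycle in its quiver, then these subcategories form a cluster structure \cite[Theorem II.1.6]{BIRS}. In that case, for each cluster-tilting subcategory $\VV$, there is a cluster map with values in $\mathbb{Q}(x_v)_{v\in\ind\VV}$ on the objects reachable from $\VV$ \cite[Theorem 2.3]{JP}.

\subsection{Directed cluster-tilting subcategories}
We collect the results we need from \cite[Theorems 1.1, 3.6, 1.5, 1.8 and 1.3]{SvR}.

\begin{theorem}\label{theorem:Known}
Let $\CC$ be 2-Calabi-Yau with a directed cluster-tilting subcategory $\TT$.
\begin{enumerate}
\item The category $\fmod\TT$ is hereditary with Serre duality.
\item The category $\CC_\TT$ is algebraic and 2-Calabi-Yau, and has a cluster-tilting subcategory equivalent to $\TT$.
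\item If $\WW\subseteq\CC$ is rigid and functorially finite, then the Iyama-Yoshino reduction $\CC_{[\WW]}=\WW^{\perp_1}/[\WW]$ has a directed cluster-tilting subcategory.
\item Assume that $\CC$ is algebraic. Two cluster-tilting subcategories are reachable from each other if and only if they differ in finitely many indecomposables. If $\TT$ is indecomposable and $\ind\TT$ is countable, then there is one from which every rigid object is reachable.
\end{enumerate}
\end{theorem}

\section{Cluster structures without enhancements}\label{section:Structures}

In this section, $\CC$ is any 2-Calabi-Yau triangulated category with a directed cluster-tilting subcategory $\TT$.

\subsection{Two-term complexes}
Let $\KK\subseteq K^b(\TT)$ be the full subcategory of complexes concentrated in degrees $-1$ and $0$, and put $\bE(A,B)=\Hom_{K^b(\TT)}(A,B[1])$. For each $X\in\CC$, we fix an approximation triangle
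\[T_1^X\xrightarrow{f_X}T_0^X\xrightarrow{p_X}X\xrightarrow{c_X}T_1^X[1]\]
with $T_0^X,T_1^X\in\TT$, and write $\bP X\in\KK$ for the complex given by $f_X$. Since $\TT$ is rigid, every $\varphi\colon X\to Y$ extends to a morphism of triangles $(\varphi_1,\varphi_0,\varphi)$. Let $\bP\varphi$ be the homotopy class of $(\varphi_1,\varphi_0)$.

\begin{lemma}\label{lemma:Functor}
This defines a full and dense functor $\bP\colon\CC\to\KK$, which induces a bijection on isomorphism classes of objects.
\end{lemma}

\begin{proof}
To see that $\bP$ is well defined, suppose that $\varphi=0$. Then $\varphi_0=f_Y\sigma$ for some $\sigma$. The map $\psi=\varphi_1-\sigma f_X$ satisfies $f_Y\psi=0$ and $\psi[1]c_X=0$, so $\psi=\sigma'f_X$ for some $\sigma'$. As $\fmod\TT$ is hereditary, the kernel of $f_Y$ in $\TT$ is a direct summand of $T_1^Y$. Let $e$ be an idempotent projecting onto it. Then $f_Ye=0$ and $e\psi=\psi$, so $\sigma+e\sigma'$ is a null-homotopy of $(\varphi_1,\varphi_0)$.

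The same argument shows that any two approximation triangles of $X$ give homotopy equivalent complexes. Hence $\bP$ is dense, and it is full by (TR3). If $\bP\varphi=0$, then $\varphi p_X=0$ and $c_Y\varphi=0$, and the latter says that $\varphi$ factors through $p_Y$. So the kernel of $\bP$ has square zero. A full functor with this property reflects isomorphisms, and the last claim follows.
\end{proof}

The next lemma combines \cite[\S 2.2]{Yang} with \cite[Lemma 3.3]{Palu}. We include the proof, since we need the description of the first map.

\begin{lemma}\label{lemma:Ext}
There is an exact sequence, natural in $X,Y\in\CC$,
\[0\to\bE(\bP X,\bP Y)\to\Ext^1_\CC(X,Y)\to\bE(\bP Y,\bP X)^*\to 0.\]
The image $I(X,Y)$ of the first map consists of the morphisms which factor through $c_X$, and also of those which factor through $p_Y[1]$.
\end{lemma}

\begin{proof}
The first map sends $g\colon T_1^X\to T_0^Y$ to $(p_Yg)[1]c_X$. It is well defined and natural. If $g$ is sent to zero, then $p_Yg$ factors through $f_X$. As $p_Y$ is a right approximation, $p_Yg=p_Y\sigma f_X$ for some $\sigma$. Thus $g-\sigma f_X$ factors through $f_Y$, and $g$ is null-homotopic.

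Every map $T_1^X\to Y$ factors through $p_Y$, and every map $X\to T_0^Y[1]$ factors through $c_X$. This gives both descriptions of the image. In particular, $I(X,Y)$ is the kernel of $\Ext^1(X,Y)\to\Ext^1(T_0^X,Y)$. The dual of this map is $\Ext^1(Y,T_0^X)\to\Ext^1(Y,X)$, whose image is $I(Y,X)$. Hence $\Ext^1(X,Y)/I(X,Y)\cong I(Y,X)^*$.
\end{proof}

\begin{proposition}\label{proposition:Comparing}
Let $\CC'$ be a 2-Calabi-Yau category with a cluster-tilting subcategory equivalent to $\TT$. There is a bijection between the isomorphism classes of objects of $\CC$ and of $\CC'$ which preserves direct sums, the dimensions of the spaces $\Ext^1$, cluster-tilting subcategories, and mutations.
\end{proposition}

\begin{proof}
Lemma \ref{lemma:Functor} identifies both sets of isomorphism classes with that of $\KK$, and Lemma \ref{lemma:Ext} computes $\dim\Ext^1$ in $\KK$. It remains to express in $\KK$ that an additive subcategory $\UU\subseteq\CC$ is functorially finite.

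Now $\UU$ is contravariantly finite if and only if $\Ext^1(-,Y)|_\UU$ is finitely generated for all $Y$. We claim that this holds if and only if the restrictions of $\bE(-,B)$ and $\bE(B,-)^*$ to $\bP\UU$ are finitely generated for all $B\in\KK$. Sufficiency follows from Lemma \ref{lemma:Ext}. For necessity, note that the two functors, for $B=\bP Y$, are quotients of $\Hom_\CC(-,T_0^Y[1])$ and of $\Ext^1(-,Y)$, respectively. In the same way, $\UU$ is covariantly finite if and only if all $\bE(B,-)$ and $\bE(-,B)^*$ are finitely generated on $\bP\UU$.
\end{proof}

\subsection{Cluster structures and cluster maps}

\begin{lemma}\label{lemma:RankTwo}
If $|\ind\TT|\leq 2$, then every mutation of $\TT$ is directed.
\end{lemma}

\begin{proof}
If $|\ind\TT|=1$, the mutation is $\TT[1]$. Otherwise $\TT=\add(T_1\oplus T_2)$ with $\End T_i=k$ and $\Hom(T_2,T_1)=0$. One exchange triangle of each $T_i$ then has zero middle term, so the mutations are $\add(T_1[-1]\oplus T_2)$ and $\add(T_1\oplus T_2[1])$. Both are directed, because $\Ext^1(T_1,T_2)=0$.
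\end{proof}

\begin{theorem}\label{theorem:ClusterStructure}
Statements (1)--(3) of Theorem \ref{theorem:IntroStructure} hold for $\CC$.
\end{theorem}

\begin{proof}
Statement (2) and the reachability in (3) hold for $\CC_\TT$ by Theorem \ref{theorem:Known}. (If $\TT$ is decomposable, then so is $\CC_\TT$, and we treat each component separately.) By Proposition \ref{proposition:Comparing}, they hold for $\CC$.

For (1), suppose that the quiver of a cluster-tilting subcategory $\UU$ has a loop at $X=Y$ or a 2-cycle $X\rightleftarrows Y$. The subcategory $\WW=\add(\ind\UU\setminus\{X,Y\})$ is functorially finite \cite[Lemma 4.1]{JP}. The reduction $\CC_{[\WW]}$ is 2-Calabi-Yau, and $\UU/[\WW]$ is cluster-tilting in it \cite[Theorems 4.7 and 4.9]{IY}. Morphisms among $X$ and $Y$ which factor through $\WW$ lie in the square of the radical, so $\UU/[\WW]$ still has the loop or 2-cycle.

By Theorem \ref{theorem:Known}(3), $\CC_{[\WW]}$ has a directed cluster-tilting subcategory. Like $\UU/[\WW]$, it has at most two indecomposables \cite[Theorem 2.4]{DK}. By (2), applied to $\CC_{[\WW]}$, we can reach $\UU/[\WW]$ from it. Lemma \ref{lemma:RankTwo} shows that $\UU/[\WW]$ is directed, a contradiction. This proves (1), and the cluster map in (3) now exists by \cite[Theorem 2.3]{JP}.
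\end{proof}

\section{Correcting a triangulation in characteristic two}\label{section:Corrections}

In this section and the next, $k$ has characteristic two, so that there are no signs. We write $\Sigma$ for the suspension.

\subsection{The setting}\label{subsection:Setting}
Let $(\CC,\Sigma,\Delta)$ be a Hom-finite Krull-Schmidt triangulated category. We regard $\CC$ as the category of matrices over $\ind\CC$, and $\Sigma$ as an automorphism of $\ind\CC$. We assume that we are given the following data on $\ind\CC$, and we extend them to matrices in the usual way.
\begin{enumerate}
\item[(S1)] An automorphism $\nu$ and linear forms $\tr\colon\Hom(X,\nu X)\to k$, such that $(a,b)\mapsto\tr(ba)$ is a perfect pairing $\Hom(X,Y)\times\Hom(Y,\nu X)\to k$ and $\tr(ba)=\tr(\nu(a)b)$.
\item[(S2)] Linear operators $E$ on the Hom-spaces with $E(ba)=E(b)a+bE(a)$ and $E\nu=\nu E$.
\item[(S3)] A natural transformation $s\colon 1\to\nu^{-1}$ with $\nu(s_X)=s_{\nu X}$, such that each $s_X$ is radical.
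\end{enumerate}
We call a morphism $X\to\nu^wY$ a map from $X$ to $Y$ of \emph{weight} $w$, and we suppress $\nu$ in compositions. Then $E$ is a derivation on such maps, and $s$ is central of weight $-1$. Taking $b=1$ in (S1) shows that $\tr$ is $\nu$-invariant. Hence $\tr(ba)=\tr(ab)$ whenever the weights add up to $1$.

A complex $(P,d)$ over $\CC$ is \emph{exact} if $\Hom(W,P)$ is exact for all $W$. By (S1), each $\Hom(P,W)$ is then exact as well. Superscripts on graded maps denote components, indexed by the degree of the source. Chain maps may have any degree and weight. The usual comparison argument gives the following.

\begin{lemma}\label{lemma:Comparison}
Let $P$ and $Q$ be exact complexes.
\begin{enumerate}
\item Components $a^i,\ldots,a^j$ which commute with the differentials extend to a chain map $P\to Q$, provided that $i<j$, or that $i=j$ and $da^id=0$.
\item A chain map $a$ with $a^i=0$ can be written as $d\sigma+\sigma d$ with $\sigma^i=\sigma^{i+1}=0$.
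\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, one constructs the missing components inductively. In higher degrees one uses the exactness of $\Hom(P,W)$, and in lower degrees that of $\Hom(W,Q)$.
\end{proof}

\subsection{The square root of a trace}
For a complex $P$, let $Z(P)$ be the space of chain maps $P\to P$ of degree $-1$ and weight $1$. For $\xi\in Z(P)$, put $\Tr(\xi)=\tr(\xi^{i+1}d^i)$. This does not depend on $i$, since
\[\tr(\xi^{i+1}d^i)=\tr(d^{i-1}\xi^i)=\tr(\xi^id^{i-1}).\]
The cyclicity of $\tr$ also shows that $\Tr$ vanishes on null-homotopic maps, and that $\Tr(ba)=\Tr(ab)$ for chain maps $a\colon P\to Q$ and $b\colon Q\to P$ with $ba\in Z(P)$.

Put $\partial=E(d)$. Applying $E$ to $dd=0$ shows that $\partial$ is a chain map of degree $1$. Applying $E$ to $da=ad$ shows that, for each chain map $a$,
\begin{equation}\label{equation:Central}
\partial a+a\partial=dE(a)+E(a)d.
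\end{equation}
For $\xi\in Z(P)$, we have $s\partial\xi\xi\in Z(P)$, and we define
\[\kappa_P(\xi)=\sqrt{\Tr(s\partial\xi\xi)}\in k.\]

\begin{lemma}\label{lemma:Kappa}
\begin{enumerate}
\item The function $\kappa_P$ is linear and vanishes on null-homotopic maps.
\item We have $\kappa_P(ba)=\kappa_Q(ab)$ for chain maps $a\colon P\to Q$, $b\colon Q\to P$ with $ba\in Z(P)$.
\item If $d$ and $\xi$ are upper triangular $2\times 2$ block matrices, then $\kappa(\xi)=\kappa(\xi_{11})+\kappa(\xi_{22})$.
\item If $s\xi^{i+1}d^i=0$ for some $i$, then $\kappa_P(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By cyclicity and \eqref{equation:Central}, we have $\Tr(s\partial\xi\xi')=\Tr(s\xi'\partial\xi)=\Tr(s\partial\xi'\xi)$. So the mixed terms in $\kappa_P(\xi+\xi')^2$ cancel. As the square root is additive, $\kappa_P$ is linear. If $\xi$ is null-homotopic, then so is $s\partial\xi\xi$. This proves (1). Statement (2) follows by moving the last factor $a$ to the front and then past $\partial$. In (3), all of $s,\partial,\xi,d$ are triangular. Finally, (4) follows from $\kappa_P(\xi)^2=\tr(\partial^{i-1}\xi^i\cdot s\xi^{i+1}d^i)$.
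\end{proof}

\subsection{Corrected triangles}
We identify a candidate triangle $P^0\to P^1\to P^2\to\Sigma P^0$ with the complex given by $P^{i+3}=\Sigma P^i$ and $d^{i+3}=\Sigma d^i$. Rotation becomes reindexing. Morphisms of triangles are the chain maps with $\varphi^{i+3}=\Sigma\varphi^i$; no such condition is imposed on the elements of $Z(P)$.

\begin{definition}
Let $P\in\Delta$. A \emph{correction at $i$} is a morphism $\gamma\colon P^{i-1}\to P^i$ such that
\[\tr(\xi^i\gamma)=\kappa_P(\xi)\quad\text{for all }\xi\in Z(P).\]
We obtain $P(\gamma)$ from $P$ by replacing $d^{i-1}$ with $d^{i-1}+\gamma$, and its $\Sigma$-translates accordingly. We say that $\gamma$ is \emph{admissible} if $P(\gamma)$ is an exact complex.
\end{definition}

\begin{lemma}\label{lemma:Corrections}
Let $P\in\Delta$.
\begin{enumerate}
\item Every correction satisfies $\gamma d=0=d\gamma$, so that $P(\gamma)$ is a candidate triangle.
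\item There is an admissible correction at every $i$.
\item For admissible $\gamma$, the isomorphism class of $P(\gamma)$ depends neither on $\gamma$ nor on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test $\gamma$ against $\xi=d\sigma+\sigma d$, for which $\kappa_P(\xi)=0$. We find $\tr(\sigma^i\gamma d^{i-2})+\tr(\sigma^{i+1}d^i\gamma)=0$ for arbitrary $\sigma^i$ and $\sigma^{i+1}$. Now (S1) gives (1).

Fix $i$. By Lemma \ref{lemma:Kappa}(4), $\kappa_P$ factors through the linear map $\xi\mapsto s\xi^{i+1}d^i\in\End P^i$. By (S1), there is thus a map $y$ of weight $1$ such that the radical endomorphism $a=ys$ of $P^i$ satisfies
\[\kappa_P(\xi)=\tr(a\xi^{i+1}d^i)=\tr(ad^{i-1}\xi^i)\quad\text{for all }\xi\in Z(P).\]
So $\gamma_1=ad^{i-1}$ is a correction at $i$, and $\gamma_2=d^ia$ is a correction at $i+1$. The map $\theta=1+a$ is invertible, and together with two identities it gives an isomorphism $P(\gamma_2)\to P(\gamma_1)$.

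By (1), we have $d^i\theta d^{i-1}=0$. Hence $\Hom(W,\theta)$ maps the finite-dimensional image of $\Hom(W,d^{i-1})$ into, and therefore onto, itself. Replacing $d^{i-1}$ with $\theta d^{i-1}$ thus changes neither kernels nor images. So $\gamma_1$ and $\gamma_2$ are admissible, proving (2).

Let $\gamma$ be any admissible correction at $i$. By Lemma \ref{lemma:Comparison}(1), the components $\xi^i$ range over the kernel of $u\mapsto d^{i-1}ud^{i-1}$. Since $\gamma+\gamma_1$ is orthogonal to this kernel, it lies in the image of the transposed map. That is, $\gamma=\gamma_1+d^{i-1}\sigma d^{i-1}$ for some $\sigma$. Then $1+d^{i-1}\sigma\theta^{-1}\in\End P^i$, together with two identities, is a morphism $P(\gamma_1)\to P(\gamma)$. It is invertible by the five lemma. Since $P(\gamma_1)\cong P(\gamma_2)$ links $i$ to $i+1$, we obtain (3).
\end{proof}

Let $\Delta^\kappa$ be the class of candidate triangles which are isomorphic to some $P(\gamma)$, with $P\in\Delta$ and $\gamma$ admissible.

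\begin{theorem}\label{theorem:Triangulation}
The class $\Delta^\kappa$ is a triangulation on $(\CC,\Sigma)$.
\end{theorem}

\begin{proof}
The class is closed under rotation in both directions, since $\kappa$ is invariant under reindexing. It contains the trivial triangles, since $\kappa$ vanishes on contractible complexes. Every morphism is the first map of a triangle in $\Delta^\kappa$, since a correction at $3$ does not change $d^0$.

Given these axioms, (TR3) and the octahedral axiom together are equivalent to the following condition (\cite[Theorem 1.8]{Neeman91}, \cite[Proposition 1.4.6]{Neeman01}): each commutative square between the first maps of two triangles extends to a morphism whose mapping cone is a triangle.

By Lemma \ref{lemma:Corrections}, we may assume that the two triangles are $P(\gamma)$ and $P'(\gamma')$, where $\gamma$ is admissible at $3$ and $\gamma'$ is admissible at $2$. Their first maps are those of $P$ and $P'$. The condition for $\Delta$ extends the given square $(\varphi^0,\varphi^1)$ to a morphism $\varphi\colon P\to P'$ whose cone
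\[N^i=P'^{\,i}\oplus P^{i+1},\qquad d_N=\begin{pmatrix}d'&\varphi\\0&d\end{pmatrix}\]
lies in $\Delta$. We claim that, for a suitable $\eta\colon P^2\to P'^{\,2}$, the map
\[\Gamma=\begin{pmatrix}\gamma'&\eta\\0&\gamma\end{pmatrix}\colon N^1\to N^2\]
is a correction of $N$ at $2$.

Consider the linear form on $Z(N)$ given by
\[L(\xi)=\kappa_N(\xi)+\tr(\xi^2_{11}\gamma')+\tr(\xi^2_{22}\gamma).\]
We need $L(\xi)=\tr(\xi^2_{21}\eta)$ for all $\xi$. By (S1), such an $\eta$ exists provided that $L(\xi)=0$ whenever the component $\xi^2_{21}$ vanishes. So assume that it does. The block $\xi_{21}$ is a chain map $P'\to P$. By Lemma \ref{lemma:Comparison}(2), $\xi_{21}=d\sigma+\sigma d'$ with $\sigma^2=\sigma^3=0$. View $\sigma$ as a graded map $N\to N$ with a single nonzero block, and add $d_N\sigma+\sigma d_N$ to $\xi$. This changes neither $\kappa_N(\xi)$ nor the component $\xi^2$, and makes $\xi$ upper triangular in all degrees. Lemma \ref{lemma:Kappa}(3) now gives
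\[\kappa_N(\xi)=\kappa_{P'}(\xi_{11})+\kappa_P(\xi_{22})=\tr(\xi^2_{11}\gamma')+\tr(\xi^2_{22}\gamma),\]
so $L(\xi)=0$. This proves the claim.

By Lemma \ref{lemma:Corrections}(1), $N(\Gamma)$ is a complex. This says that $(\varphi^0,\varphi^1,\varphi^2+\eta)$ is a morphism $P(\gamma)\to P'(\gamma')$, and $N(\Gamma)$ is its mapping cone. The cone of a map of exact complexes is exact. Hence $\Gamma$ is admissible and $N(\Gamma)\in\Delta^\kappa$.
\end{proof}

\section{An exotic triangulation in type $A$}\label{section:TypeA}

Let $n\geq 18$ be even, so that $N=n+3$ is odd and $N\geq 21$. Let $(\CC,\Sigma,\Delta)$ be the cluster category of type $A_n$.

\subsection{The category}
We use the description of $\ind\CC$ as a mesh category, or by diagonals of an $N$-gon \cite{Happel,CCS}. The objects are $X_{a,b}$, for integers with $2\leq b-a\leq N-2$, subject to $X_{a,b}=X_{b,a+N}$. Writing $\ell=b-a$, the morphisms starting at $X_{a,b}$ have a basis of monomials
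\[u^iv^j\colon X_{a,b}\to X_{a+i,b+j},\qquad 0\leq i\leq\ell-2,\quad 0\leq j\leq N-\ell-2.\]
Composition is multiplication, and monomials outside this range are zero. Passing from the label $(a,b)$ to $(b,a+N)$ interchanges $u$ and $v$. On objects, $\Sigma X_{a,b}=X_{a-1,b-1}$.

Let $\nu$ be the rotation $X_{a,b}\mapsto X_{a-2,b-2}$, acting trivially on monomials. The top monomial $u^{\ell-2}v^{N-\ell-2}$ ends at $\nu X_{a,b}$, and we let $\tr$ be its coefficient. Complementary monomials form dual bases, which gives (S1). The formula $E(u^iv^j)=(i+j)u^iv^j$ gives (S2). Finally, put $x=uv$; then $s=x^2$ satisfies (S3). Theorem \ref{theorem:Triangulation} yields a triangulation $\Delta^\kappa$.

\subsection{A family of exact complexes}
Consider the object
\[X=\bigoplus_{a\in\bZ/N}X_{a,a+7}\cong\Sigma X.\]
It has the endomorphism $x$, and the endomorphism $\varepsilon$ with components $v^{N-14}\colon X_{a,a+7}\to X_{a,a+N-7}=X_{a-7,a}$. They commute, and
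\[x^6=0,\qquad\varepsilon^2=x^{N-14}=0,\qquad E(x)=0,\qquad E(\varepsilon)=\varepsilon.\]
Let $\iota\colon X\to\nu X$ be the isomorphism which reorders the summands. It commutes with $x$ and $\varepsilon$, and $s\iota=x^2$. On each of the $N$ summands, $\varepsilon x^5=u^5v^{N-9}$ is the top monomial. As $N$ is odd,
\begin{equation}\label{equation:Traces}
\tr(\iota\varepsilon x^5)=1,\qquad\tr(\iota x^3)=\tr(\iota\varepsilon)=0.
\end{equation}
For $\lambda\in k^\times$, put
\[\delta=\delta_\lambda=x^3+\lambda\varepsilon.\]
This is a radical endomorphism with $\delta\delta=0$. Let $Q_\lambda$ be the complex with all terms $X$ and all differentials $\delta$, and let $\xi_\lambda\in Z(Q_\lambda)$ have all components equal to $\iota$.

\begin{lemma}\label{lemma:Family}
The complex $Q_\lambda$ is exact, and $\kappa(\xi_\lambda)=\sqrt\lambda$.
\end{lemma}

\begin{proof}
By \eqref{equation:Traces}, we have $\kappa(\xi_\lambda)^2=\tr(\iota x^2\cdot\lambda\varepsilon\cdot(x^3+\lambda\varepsilon))=\lambda$.

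Let $W=X_{a,a+\ell}$, where we may assume that $\ell<N/2$. The space $M=\Hom(W,X)$ is spanned by the monomials with $\ell+j-i\in\{7,N-7\}$. We need to show that the cokernel of $\delta$ on $M$ has dimension $\frac12\dim M$.

If $\ell<7$, then $M\cong k[x,\varepsilon]/(x^{\ell-1},\varepsilon^2)$, generated by $v^{7-\ell}$. The cokernel is $k[x]/(x^{\ell-1},x^6)=k[x]/(x^{\ell-1})$, as required.

If $\ell\geq 7$, then $M$ is free over $k[x]/(x^6)$ with basis $u^{\ell-7}$, $v^{N-7-\ell}$. In this basis, $\delta$ acts by
\[\begin{pmatrix}x^3&\lambda x^{N-7-\ell}\\ \lambda x^{\ell-7}&x^3\end{pmatrix}.\]
The determinant $x^6+\lambda^2x^{N-14}$ has valuation $6$. So the cokernel of this matrix over $k[[x]]$ has dimension $6$ and is annihilated by $x^6$. It therefore equals the cokernel on $M$, and $\dim M=12$.
\end{proof}

\subsection{Toda brackets}
Let $\Delta'$ be any triangulation on $(\CC,\Sigma)$, and choose a triangle $X\xrightarrow{\delta}X\xrightarrow{g}Y\xrightarrow{h}\Sigma X$ in $\Delta'$. The Toda bracket $\langle\delta,\delta,\delta\rangle_{\Delta'}$ is the set of all $\beta\colon\Sigma X\to X$ for which there is an $\alpha\colon Y\to X$ with $\alpha g=\delta$ and $\beta h=\delta\alpha$. It is nonempty and independent of the chosen triangle. Such brackets are defined in any triangulated category, and exact functors map brackets into brackets.

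\begin{lemma}\label{lemma:Invertible}
Every $\beta\in\langle\delta,\delta,\delta\rangle_{\Delta'}$ is invertible, and $(\delta,\delta,\beta^{-1}\delta)\in\Delta'$.
\end{lemma}

\begin{proof}
As $Q_\lambda$ is exact, every morphism which vanishes on $\delta$ factors through $\delta$. So we can write $g=\alpha'\delta$, and then $h\alpha'=\beta'\delta$. From $\alpha\alpha'\delta=\delta$, we get $\alpha\alpha'=1+\sigma\delta$. Then $\beta\beta'\delta=\delta+\delta\sigma\delta$, so $\beta\beta'=1+\delta\sigma+\sigma'\delta$. Since $\delta$ is radical, $\alpha$ and $\beta$ are split epimorphisms. Now $\Sigma X\cong X$, and for all $W$ we have
\[\dim\Hom(W,Y)=\tfrac12\dim\Hom(W,X)+\tfrac12\dim\Hom(W,\Sigma X)=\dim\Hom(W,X).\]
Hence $\alpha$ and $\beta$ are invertible, and $\alpha$ identifies $(\delta,g,h)$ with $(\delta,\delta,\beta^{-1}\delta)$.
\end{proof}

\begin{proposition}\label{proposition:SquareRoot}
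If $\beta\in\langle\delta,\delta,\delta\rangle_\Delta$ and $\tilde\beta\in\langle\delta,\delta,\delta\rangle_{\Delta^\kappa}$, then $\tr(\iota\beta\tilde\beta^{-1}\delta)=\sqrt\lambda$.
\end{proposition}

\begin{proof}
Let $P=(\delta,\delta,\beta^{-1}\delta)\in\Delta$. By Lemma \ref{lemma:Comparison}, there are chain maps $\varphi\colon P\to Q_\lambda$ and $\psi\colon Q_\lambda\to P$ whose components in degrees $0,1,2,3$ are $1,1,1,\beta$ and $1,1,1,\beta^{-1}$, and $\varphi\psi$ is homotopic to the identity. The map $\xi=\psi\xi_\lambda\varphi\in Z(P)$ has component $\xi^3=\iota\beta$. By Lemmas \ref{lemma:Kappa} and \ref{lemma:Family}, $\kappa_P(\xi)=\sqrt\lambda$. So an admissible correction $\gamma$ of $P$ at $3$ satisfies
\[\tr(\iota\beta\gamma)=\sqrt\lambda,\qquad\delta\beta\gamma=\varphi^4d^3\gamma=0.\]

Both $(\delta,\delta,\beta^{-1}\delta+\gamma)$ and $(\delta,\delta,\tilde\beta^{-1}\delta)$ lie in $\Delta^\kappa$. By (TR3), there is a $w\in\End X$ with $w\delta=\delta$ and $\tilde\beta^{-1}\delta=(\beta^{-1}\delta+\gamma)w$. Writing $w=1+\sigma\delta$, we obtain
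\[\tr(\iota\beta\tilde\beta^{-1}\delta)=\tr(\iota\delta)+\tr(\iota\beta\gamma)+\tr(\iota\delta(\delta+\beta\gamma)\sigma).\]
The first term vanishes by \eqref{equation:Traces}, and the last one because $\delta\delta=0=\delta\beta\gamma$.
\end{proof}

Let $G\subseteq k^\times$ be the group of roots of unity. It is an infinite union of finite groups of odd order.

\begin{proposition}\label{proposition:Polynomial}
If $\Delta'$ is algebraic or topological, then there is a polynomial $\beta(t)$ with coefficients in $\Hom(\Sigma X,X)$ such that $\beta(\lambda)\in\langle\delta_\lambda,\delta_\lambda,\delta_\lambda\rangle_{\Delta'}$ for all $\lambda\in G$.
\end{proposition}

\begin{proof}
We first give the elementary argument for a $k$-linear dg enhancement. Lift $x^3$ and $\varepsilon$ to cocycles $y$ and $e$, and put $D=y+te$. The coefficients $yy$, $ye+ey$, $ee$ of $DD$ are coboundaries, so $DD$ is the coboundary of a polynomial $U$ in $t$. The class of $DU+UD$ is the required polynomial.

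Now let $(\CC,\Sigma,\Delta')$ be the homotopy category of a stable $\infty$-category $\mathcal S$, and let $A$ be the endomorphism ring spectrum of $X$. Then $\pi_iA=\Hom(\Sigma^iX,X)$, and the scalars are central in $\pi_*A$. Since $H_j(G,\mathbb F_2)=0$ for $j>0$, we have $H^j(G,\pi_iA)=0$ for all $i$ and all $j>0$, where $G$ acts trivially. By obstruction theory, the action of $G$ on $X$ by scalars therefore lifts to a map $BG\to B\mathrm{Aut}(X)$.

In this way, $X$ becomes an object of $\mathrm{Fun}(BG,\mathrm{Ind}\,\mathcal S)$. This category is linear over the spherical group ring $\Sigma^\infty_+G$, which is commutative. So the endomorphism ring $A^{hG}$ of this object is a $\Sigma^\infty_+G$-algebra. By the same vanishing of cohomology, $A^{hG}\to A$ is an equivalence. Thus $A$ is a $\Sigma^\infty_+G$-algebra, in which $\lambda\in G$ acts as the scalar $\lambda$.

Put $A[t]=A\otimes\Sigma^\infty_+\mathbb N$, so that $\pi_*(A[t])=(\pi_*A)[t]$. Each $\lambda\in G$ defines a homomorphism $\mathbb N\to G$, and hence a map of ring spectra $A[t]\to A$ which induces evaluation at $\lambda$. The element $\delta_t=x^3+t\varepsilon$ of $\pi_0(A[t])$ has square zero. Choose $\beta(t)\in(\pi_1A)[t]$ in the bracket $\langle\delta_t,\delta_t,\delta_t\rangle$, formed in perfect $A[t]$-modules. The exact functor $-\otimes_{A[t]}X$ given by evaluation at $\lambda$ sends $\delta_t$ to $\delta_\lambda$ and $\beta(t)$ to $\beta(\lambda)$, which proves the claim.
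\end{proof}

\begin{theorem}\label{theorem:Exotic}
The triangulated category $(\CC,\Sigma,\Delta^\kappa)$ is 2-Calabi-Yau and has the same cluster-tilting objects as $(\CC,\Sigma,\Delta)$. It is neither algebraic nor topological.
\end{theorem}

\begin{proof}
Being cluster-tilting depends only on $(\CC,\Sigma)$. So does being 2-Calabi-Yau, including the compatibility of the Serre functor with the triangulated structure \cite[Proposition 2.2]{Keller08}.

The triangulation $\Delta$ is algebraic \cite{Keller05}. Suppose that $\Delta^\kappa$ were algebraic or topological, and let $\beta(t)$ and $\tilde\beta(t)$ be the polynomials of Proposition \ref{proposition:Polynomial} for $\Delta$ and $\Delta^\kappa$. By Lemma \ref{lemma:Invertible} and Cramer's rule,
\[r(t)=\tr\bigl(\iota\,\beta(t)\,\tilde\beta(t)^{-1}(x^3+t\varepsilon)\bigr)\]
is a rational function without poles in $G$. By Proposition \ref{proposition:SquareRoot}, $r(\lambda)^2=\lambda$ for all $\lambda$ in the infinite set $G$. Thus $t$ is a square in $k(t)$, which is absurd.
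\end{proof}

Since cluster categories are algebraic, this proves Theorem \ref{theorem:IntroExotic}.

\section{Algebraic categories with a directed cluster-tilting subcategory}\label{section:Algebraic}

We return to arbitrary characteristic. Let $\TT$ be a Hom-finite Krull-Schmidt category such that $\fmod\TT$ is hereditary. When forming bimodules and Hochschild complexes, we replace $\TT$ by $\ind\TT$. For bimodules $M_0,\ldots,M_j$, let $B(M_0,\ldots,M_j)$ be their cyclic tensor product over $\TT$, with a copy of the bar resolution of $\TT$ inserted in each of the $j+1$ gaps.

\begin{lemma}\label{lemma:Bar}
Let $j\geq 1$. The homology of $B(M_0,\ldots,M_j)$ vanishes in degrees greater than $j+1$. If $M_0=\TT$, it vanishes in degrees greater than $j$.
\end{lemma}

\begin{proof}
The complex is the filtered union of the corresponding complexes for the finite full subcategories of $\TT$. These are hereditary \cite[Proposition 2.2]{SvR}, and hence path categories of quivers. For a path category, each bar resolution is homotopy equivalent to a projective bimodule resolution of length at most one. This gives the first bound. If $M_0=\TT$, the two bar resolutions adjacent to $M_0$ combine into a single projective bimodule resolution of $\TT$. This gives the second.
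\end{proof}

\begin{theorem}\label{theorem:Formal}
The graded trivial extension $\BB=\TT\oplus\TT^*[-3]$ is intrinsically formal.
\end{theorem}

\begin{proof}
By Kadeishvili's criterion (\cite{Kadeishvili}, see also \cite[Theorem 4.7]{ST}), it suffices to show that $\HH^{m,2-m}(\BB,\BB)=0$ for $m\geq 3$. By the exact sequence $0\to\TT^*[-3]\to\BB\to\TT\to 0$, we may instead take coefficients in $\TT$ and in $\TT^*[-3]$. The ideal $\TT^*[-3]$ annihilates both of these bimodules.

Fix the internal degree $2-m$. For either coefficient bimodule, this determines the number $j$ of arguments from $\TT^*[-3]$ on which a cochain can be nonzero. Up to signs and a shift by $j$, the Hochschild complex is then the dual of $B(M_0,\TT^*,\ldots,\TT^*)$, with $j$ copies of $\TT^*$ after $M_0$. Here $M_0$ is the ungraded dual of the coefficient bimodule. We need its homology in degree $m-j$.

For coefficients in $\TT$, we have $3j+2-m=0$. So $j\geq 1$ and $m-j=2j+2>j+1$. For coefficients in $\TT^*[-3]$, we have $M_0=\TT$ and $3j+2-m=3$. So $j\geq 2$ and $m-j=2j-1>j$. In both cases, Lemma \ref{lemma:Bar} applies.
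\end{proof}

\begin{corollary}\label{corollary:Recognition}
Let $\CC$ be 2-Calabi-Yau with a directed cluster-tilting subcategory $\TT$. Then $\CC$ is triangle equivalent to $\CC_\TT$ if and only if $\CC$ is algebraic.
\end{corollary}

\begin{proof}
The category $\CC_\TT$ is algebraic, and $\fmod\TT$ is hereditary, by Theorem \ref{theorem:Known}. For algebraic $\CC$ with $\fmod\TT$ hereditary, Keller and Reiten \cite[\S\S 3.2--3.3]{KR} construct a dg category with cohomology $\TT\oplus\TT^*[-3]$, and show that its formality yields a triangle equivalence $\CC\simeq\CC_\TT$. It is formal by Theorem \ref{theorem:Formal}.
\end{proof}

\begin{remark}
By Corollary \ref{corollary:Recognition}, what remains of the recognition problem is to decide for which $k$ and $\TT$ a non-algebraic category $\CC$ exists. Our construction uses characteristic two in an essential way, namely to cancel the mixed terms in Lemma \ref{lemma:Kappa}(1). We also do not claim that the bound $n\geq 18$ is sharp.
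\end{remark}

\end{document}
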